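# On the Capacity of Rician MIMO Channels with Known Interference: An Asymptotic Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the MIMO channel in which the transmitter knows a Gaussian interference in advance but knows only the statistics of the fading, which the receiver tracks. The capacity of this "fading paper" channel is given by the Gel'fand–Pinsker formula, whose maximizer is unknown. For correlated Rician fading, we evaluate the formula up to an error $o(t)$, where $t$ is the number of transmit antennas. The signal and interference powers are arbitrary but fixed, and the line of sight and correlation matrices need not commute. The optimal rate is attained, to this accuracy, by Costa's construction applied to a deterministic virtual channel that depends on two scalars. The converse rests on a large system lower bound for the mutual information of an arbitrary input. Two cases are worked out. Knowledge of an interference with independent zero-mean fading brings no gain to first order. For a very strong interference sharing the Rayleigh fading of the signal, the capacity per antenna has a closed form.

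## I. Introduction

Costa [1] proved that a Gaussian interference known to the transmitter costs no capacity. The vector form of his construction underlies the capacity region of the MIMO broadcast channel [2]. It requires, however, that the transmitter know the channel matrix. When the channel fades and only the receiver tracks it, the capacity is still given by the formula of Gel'fand and Pinsker [3]. This formula is a maximum over an auxiliary variable of arbitrary law, and its evaluation has remained open.

Most work on the problem restricts the auxiliary variable. Bennatan and Burshtein [4] introduced the *linear assignment* class and showed that Gaussian laws are optimal within it. Vaze and Varanasi [5] optimized the assignment numerically and studied its high SNR behavior. Hindy and Nosratinia [6] obtained rates within a constant of the interference-free capacity. Their gap vanishes under Rayleigh fading when the receive antennas far outnumber the transmit antennas. For comparable numbers, the interference-free bound itself can be off by an amount proportional to $t$, as Section VI shows. Sharper converses are known for scalar models in which only the interference has an uncertain gain [7]–[9]. To our knowledge, no converse matching linear assignment at finite SNR was known for Rician MIMO channels.

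Our starting point is the approach of Dumont, Hachem, Lasaulce, Loubaton and Najim [10], which builds on [11]. They write the large system ergodic mutual information (EMI) of a Gaussian input as a stationary value, in two scalars, of the mutual information of a deterministic channel plus an explicit term. Optimizing the input covariance then becomes waterfilling on that channel. We show that the same virtual channel turns the fading paper problem into Costa's problem.

A converse needs this representation for non-Gaussian inputs with dependent entries, because the Gel'fand–Pinsker formula involves the conditional law of the input given an arbitrary variable. Such representations were predicted by the replica method for Rician channels [12]. They were proved for independent entries and several centered channel ensembles [13]–[15]. We prove the inequality that we need for all peak-limited inputs. The proof uses the adaptive interpolation and Jacobian argument of Barbier and Macris [16], the Hamilton–Jacobi viewpoint of Mourrat [17], and a partition in the spirit of spectrum slicing [18]. The line of sight component couples the two scalars, which calls for a new choice of interpolation path.

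Section II states the problem and the main result. Section III studies the EMI. Achievability is proved in Section IV and the converse in Section V. Section VI treats two examples.

## II. Problem statement

### A. General notations

The Euclidean and spectral norms are denoted by $\|\cdot\|$, and the Hilbert–Schmidt norm by $\|\cdot\|_2$. Logarithms are natural, Gaussian vectors are circular, and $\oplus$ forms block diagonal matrices. For nonnegative matrices we put
$$\ell(G,K)=\log\det(I+GK).$$
The letter $c$ denotes constants that depend only on the bounds $b$ and $B$ introduced below.

### B. Channel model

At each channel use the receiver observes $H$ and
$$Y=H\xi+Z,\qquad \xi=\begin{pmatrix}X\\ S\end{pmatrix},\qquad H=A+\frac1{\sqrt t}\,C^{1/2}W\tilde C^{1/2}.\tag{1}$$
Here $X\in\mathbb C^t$ is the input, $S\sim\mathcal{CN}(0,I_m)$ is the interference and $Z\sim\mathcal{CN}(0,I_r)$ is the noise. The $r\times(t+m)$ matrix $W$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The variables $S,W,Z$ are mutually independent and i.i.d. in time. The matrices $A$, $C\ge0$ and $\tilde C\ge0$ are deterministic. The encoder knows the whole sequence $S$, and its average power is at most $tP$.

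**Assumption 1.** For some $b\ge1$, we have $r,m\le bt$ and $\|A\|^2,\|C\|,\|\tilde C\|\le b$.

**Remark 1.** The model of [4], [6], namely $Y=H_0(X+\Sigma^{1/2}S)+Z$ with $H_0$ a correlated Rician matrix, corresponds to $H=H_0[\,I,\ \Sigma^{1/2}]$. A block diagonal $\tilde C$ makes the signal and the interference fade independently. The matrix $A$ may be read as the transmitter's estimate of the channel.

### C. Capacity and linear assignment

The capacity is [3], [19, Ch. 7]
$$\mathsf C=\sup\,\big[I(U;Y|H)-I(U;S)\big],\tag{2}$$
where the supremum is over laws of $(U,X)$ given $S$ with $\mathbb E\|X\|^2\le tP$ and $I(U;S)<\infty$.

By a linear assignment we mean a choice
$$X=\Gamma S+X',\qquad U=X'+\Lambda S,\qquad X'\sim\mathcal{CN}(0,Q)\ \text{independent of }S .$$
Its power is $\operatorname{Tr}(\Gamma\Gamma^H+Q)$, and the covariance of $\xi$ is
$$K(\Gamma,Q)=\begin{pmatrix}\Gamma\Gamma^H+Q&\Gamma\\ \Gamma^H&I_m\end{pmatrix}.$$
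Let $\mathsf C_{\rm lin}\le\mathsf C$ be the best rate obtained by time sharing between linear assignments. The EMI of a Gaussian vector $\xi$ of covariance $K$ is $I(K)=\mathbb E\,\ell(H^HH,K)$.

### D. Summary of the main results

Put $\bar\kappa=t^{-1}\operatorname{Tr}C\le b^2$ and $R_\delta=I+\delta C$. For $\delta,\kappa\ge0$, define
$$G(\delta,\kappa)=\kappa\tilde C+A^HR_\delta^{-1}A,\qquad i(\delta,\kappa)=\log\det R_\delta-t\delta\kappa .$$
Up to normalization, these are the functions $\mathbf G$ and $i$ of [10]. The *virtual channel* has output
$$Y_{\delta,\kappa}=G(\delta,\kappa)^{1/2}\xi+N,$$
with $N$ standard Gaussian. Throughout, $\max_\kappa$ means the maximum over $[0,\bar\kappa]$. With $K=K(\Gamma,Q)$ in the last two lines, set
$$\bar I(K)=\inf_{\delta\ge0}\max_\kappa\big[\ell(G(\delta,\kappa),K)+i(\delta,\kappa)\big],$$
$$M(\delta,\kappa;\Gamma,Q)=\ell(G(\delta,\kappa),K)-\ell(G(\delta,\kappa),Q\oplus0),$$
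$$\bar R(\Gamma,Q)=\bar I(K)-\inf_{\delta\ge0}\max_\kappa\big[M(\delta,\kappa;\Gamma,Q)+i(\delta,\kappa)\big].\tag{3}$$
Under a linear assignment, $M=I(S;Y_{\delta,\kappa})$. Finally, let
$$\bar{\mathsf C}=\sup\sum_jp_j\bar R(\Gamma_j,Q_j),\tag{4}$$
where the supremum is over finite probability vectors $(p_j)$ and pairs $(\Gamma_j,Q_j)$ of average power at most $tP$.

**Theorem 1.** For all $b,P,\varepsilon>0$ there is $t_0$ such that every channel satisfying Assumption 1 with $t\ge t_0$ obeys
$$\bar{\mathsf C}-\varepsilon t\ \le\ \mathsf C_{\rm lin}\ \le\ \mathsf C\ \le\ \bar{\mathsf C}+\varepsilon t .$$

Thus no auxiliary variable, Gaussian or not, improves on linear assignment by more than $o(t)$. A matrix $\Lambda$ achieving this accuracy is given in (10).

One elementary bound will dispose of large powers. We have $\mathbb EH^HH=G(0,\bar\kappa)$. Jensen's inequality and the choice $\delta=0$ show that $I(K)$ and $\bar I(K)$ are both at most $\ell(G(0,\bar\kappa),K)$. Hence
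$$\operatorname{Tr}K\ge Bt\ \Longrightarrow\ \max\{I(K),\bar I(K)\}\le\phi(B)\operatorname{Tr}K,\tag{5}$$
where $\phi(B)=(b+1)B^{-1}\log(1+(b+b^3)B)$ tends to $0$ as $B\to\infty$.

## III. Asymptotic behavior of the ergodic mutual information

In this section $\xi$ is any bounded or Gaussian vector with $\mathbb E\|\xi\|^2\le Bt$, independent of the fading and the noise. We write $\zeta=\tilde C^{1/2}\xi$ and $a=bB$.

### A. An interpolating channel

For $\tau\in[0,1]$ and $\delta,\kappa\ge0$, let $H_\tau=A+\sqrt{\tau/t}\,C^{1/2}W\tilde C^{1/2}$ and
$$Y_1=H_\tau\xi+R_\delta^{1/2}Z,\qquad Y_2=\sqrt\kappa\,\zeta+N .$$
Define
$$F(\tau,\delta,\kappa)=\frac1t\big[I(\xi;Y_1,Y_2|W)+\log\det R_\delta\big],\qquad \Phi(\delta,\kappa)=F(0,\delta,\kappa)-\delta\kappa .$$
The information carried by a linear observation in white Gaussian noise depends only on its Gram matrix. Therefore
$$tF(1,0,0)=I(\xi;Y|H),\qquad t\Phi(\delta,\kappa)=I(\xi;Y_{\delta,\kappa})+i(\delta,\kappa).\tag{6}$$

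Let $\langle\cdot\rangle$ denote expectation given $(W,Y_1,Y_2)$, and put $u=R_\delta^{-1}(Y_1-H_\tau\xi)$. The I-MMSE and de Bruijn identities [20] give
$$e:=\partial_\kappa F=\frac1t\mathbb E\|\zeta-\langle\zeta\rangle\|^2\in[0,a],\qquad \tilde e:=\partial_\delta F=\frac1t\mathbb E\|C^{1/2}\langle u\rangle\|^2\in[0,\bar\kappa].$$
The estimation error $e$ is nondecreasing in $\delta$ and nonincreasing in $\kappa$. The Fisher information $\tilde e$ is nonincreasing in $\delta$, because adding independent noise replaces the score $-\langle u\rangle$ by a conditional expectation of it. Consequently:

> In $(\delta,\kappa)$, the function $F$ is nondecreasing and concave in each variable separately, and it is supermodular.

Differentiation under the expectation shows that $F$ is $C^1$, and that $e$ has continuous derivatives in $(\delta,\kappa)$ for $\kappa>0$. The derivative in $\tau$ is computed in Appendices B and C.

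### B. Comparison with the virtual channel

The two channels in (6) are compared through the defect
$$\mathcal D=|\partial_\tau F-e\,\tilde e| .$$

**Lemma 1.** Let $\eta\in(0,1]$ and $\Omega_\eta=[0,1]\times[\eta,a+2]\times[\eta,\bar\kappa+2]$.

(i) For every $\delta\ge0$, we have $F(1,0,0)\le\max_\kappa\Phi(\delta,\kappa)+\sup\mathcal D$.

(ii) We have
$$F(1,0,0)\ge\min_{0\le\delta\le a}\max_\kappa\Phi(\delta,\kappa)-c\eta-\min\Big\{\sup\mathcal D,\ \eta^{-2}\int_{\Omega_\eta}\mathcal D\Big\}.$$

The proof is in Appendix A.

### C. Gaussian inputs

**Proposition 1.** If $\operatorname{Tr}K\le Bt$, then $|I(K)-\bar I(K)|\le c$.

This is the approximation of [10], [11] in min–max form. It is less precise than the $O(1/t)$ estimate of [10], but it needs only a bound on the trace of $K$. The proof is in Appendix B.

### D. Arbitrary inputs

For a general input, such as a mixture, no single $\delta$ is adequate. It is enough to split the input into a bounded number of classes.

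**Theorem 2.** For all $b,B,\varepsilon>0$ there are integers $n,t_0$ and a set $\mathcal G\subset[0,a]$ of at most $n$ points with the following property. If $t\ge t_0$ and $\|\xi\|^2\le Bt$ almost surely, there are a function $L$ of $\xi$ with at most $n$ values, and points $\delta_l\in\mathcal G$, such that
$$I(\xi;Y|H)\ge\sum_l\mathbb P(L=l)\max_\kappa\big[I(\xi;Y_{\delta_l,\kappa}|L=l)+i(\delta_l,\kappa)\big]-\varepsilon t.\tag{7}$$
The function $L$ and the points $\delta_l$ can be chosen measurably in the law of $\xi$.

The proof is in Appendix C.

## IV. Optimization of the auxiliary variable

Fix $(\Gamma,Q)$ and $\delta\ge0$. Write $K=K(\Gamma,Q)$ and
$$\xi=JX'+TS,\qquad J=\begin{pmatrix}I_t\\0\end{pmatrix},\qquad T=\begin{pmatrix}\Gamma\\ I_m\end{pmatrix}.\tag{8}$$
Choose
$$\kappa_*\in\arg\max_\kappa\big[M(\delta,\kappa;\Gamma,Q)+i(\delta,\kappa)\big],\qquad G_*=G(\delta,\kappa_*),\tag{9}$$
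and take Costa's assignment for the channel $G_*$:
$$\Lambda=Q(I+J^HG_*JQ)^{-1}J^HG_*T.\tag{10}$$
The range of $\Lambda$ lies in that of $Q$, so $I(U;S)$ is finite.

**Proposition 2.** If $\operatorname{Tr}K\le Bt$, the assignment (10) satisfies
$$I(U;Y|H)-I(U;S)\ge\bar I(K)-\max_\kappa\big[M(\delta,\kappa;\Gamma,Q)+i(\delta,\kappa)\big]-c .$$

*Proof.* Let $K_U=\operatorname{Cov}(\xi|U)\le K$, and define
$$g(\kappa)=\ell(G(\delta,\kappa),K_U)+I(U;S).$$
Since $I(U;Y|H)=I(K)-I(K_U)$, Proposition 1 bounds the rate from below by
$$\bar I(K)-\max_\kappa\,[g(\kappa)+i(\delta,\kappa)]-c.$$
We show that $g$ and $M$ have the same value and the same derivative at $\kappa_*$.

Put $Y_*=Y_{\delta,\kappa_*}$ and $Y'=Y_*-G_*^{1/2}TS=G_*^{1/2}JX'+N$. Then $\mathbb E[X'|Y']=DY'$, where
$$D=Q(I+J^HG_*JQ)^{-1}J^HG_*^{1/2}.$$
By (10), $U-DY_*=X'-DY'$, which is independent of $(Y',S)$. Hence $U$ and $S$ are conditionally independent given $Y_*$. Moreover, $\xi=JU+(T-J\Lambda)S$. These two facts give
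$$g(\kappa_*)=I(S;Y_*|U)+I(S;U)=I(S;Y_*)=M(\delta,\kappa_*;\Gamma,Q)$$
and
$$\operatorname{Cov}(\xi|U,Y_*)=\operatorname{Cov}(\xi|Y_*)-\operatorname{Cov}(\xi|S,Y_*).$$
Multiplying the last identity by $\tilde C$ and taking traces yields $g'(\kappa_*)=\partial_\kappa M(\delta,\kappa_*;\Gamma,Q)$.

Therefore $g+i$ satisfies at $\kappa_*$ the same first-order condition on $[0,\bar\kappa]$ as $M+i$. As $g+i$ is concave in $\kappa$, it is maximal at $\kappa_*$, and the two maxima are equal. ∎

*Proof of the first inequality of Theorem 1.* Take a mixture admissible in (4). It satisfies $\sum_jp_j\operatorname{Tr}K(\Gamma_j,Q_j)\le(P+b)t$.

The second term of (3) is nonnegative, as the choice $\kappa=0$ shows, so $\bar R\le\bar I$. By (5), the components with $\operatorname{Tr}K>Bt$ contribute at most $\phi(B)(P+b)t$. We replace them by $X=U=0$.

On each remaining component, Proposition 2 and the infimum over $\delta$ give a rate arbitrarily close to $\bar R-c$ or better. Hence
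$$\mathsf C_{\rm lin}\ge\bar{\mathsf C}-\phi(B)(P+b)t-c.$$
Choose $B$ large, and then $t$ large. ∎

## V. Approximation of the capacity

We now prove the last inequality of Theorem 1. Fix $B$ and $\varepsilon$, let $n$ and $\mathcal G$ be given by Theorem 2, and let $(U,\xi)$ be admissible in (2). Since $U-\xi-(Y,H)$ is a Markov chain, its rate is
$$\mathsf R=I(\xi;Y|H)-I(\xi;Y|U,H)-I(U;S).\tag{11}$$

*1) Choice of the virtual channel.* For each value of $U$, apply Theorem 2 to the law of $\xi$ given that value and the event $\|\xi\|^2\le Bt$. This defines a class $L$ and a point $\Delta=\delta_L\in\mathcal G$. On the event $\|\xi\|^2>Bt$, set $L=\Delta=*$. Then $\Delta$ is a function of $U'=(U,L)$.

Put $p_\delta=\mathbb P(\Delta=\delta)$ and $K_\delta=\mathbb E[\xi\xi^H|\Delta=\delta]$. All sums below run over $\delta\in\mathcal G$ with $p_\delta>0$.

The maximum entropy bound and (5) give
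$$I(\xi;Y|H)\le\sum p_\delta I(K_\delta)+\phi(B)(P+b)t+\log(n+1).\tag{12}$$
Next,
$$I(U;S)\ge I(U';S)-\log(n+1)\ge\sum p_\delta I(U';S|\Delta=\delta)-\log(n+1).\tag{13}$$
Conditioning on a function of $\xi$ can only decrease $I(\xi;Y|U,H)$. Thus (7) gives, for any numbers $\kappa_\delta\in[0,\bar\kappa]$,
$$I(\xi;Y|U,H)\ge\sum p_\delta\big[I(\xi;Y_{\delta,\kappa_\delta}|U',\Delta=\delta)+i(\delta,\kappa_\delta)\big]-\varepsilon t.\tag{14}$$

*2) Elimination of the auxiliary variable.* Conditionally on $\Delta=\delta$,
$$I(\xi;Y_{\delta,\kappa}|U')+I(U';S)\ge I(S;Y_{\delta,\kappa},U')\ge I(S;Y_{\delta,\kappa}).\tag{15}$$
The right side is the leakage studied by Merhav and Shamai [21], and we bound it by linear estimation as they do.

Let $\Sigma_\delta=\mathbb E[SS^H|\Delta=\delta]$. It is invertible because $S$ has a conditional density. Define
$$\Gamma_\delta=\mathbb E[XS^H|\Delta=\delta]\,\Sigma_\delta^{-1/2},\qquad Q_\delta=\mathbb E[XX^H|\Delta=\delta]-\Gamma_\delta\Gamma_\delta^H\ge0,$$
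$$\nu_\delta=\log\det(\pi e\Sigma_\delta)-h(S|\Delta=\delta)\ge0 .$$
In the last formula $e$ is Euler's number. The conditional entropy of $S$ given $Y_{\delta,\kappa}$ is at most its value for the Gaussian pair with the same second moments. Hence
$$I(S;Y_{\delta,\kappa}|\Delta=\delta)\ge\ell(G(\delta,\kappa),K_\delta)-\ell(G(\delta,\kappa),Q_\delta\oplus0)-\nu_\delta.\tag{16}$$

*3) Restoring the law of the interference.* The divergence between the law of $S$ given $\Delta=\delta$ and $\mathcal{CN}(0,I)$ equals $\nu_\delta+\sigma_\delta$, where
$$\sigma_\delta=\operatorname{Tr}(\Sigma_\delta-I)-\log\det\Sigma_\delta\ge\|\Sigma_\delta^{1/2}-I\|_2^2 .$$
The inequality follows from $\log x\le2(\sqrt x-1)$. Averaging over $\delta$,
$$\sum p_\delta(\nu_\delta+\sigma_\delta)\le I(\Delta;S)\le\log(n+1).\tag{17}$$

We can factor
$$K_\delta=\Theta\Theta^H,\qquad \Theta=\begin{pmatrix}\Gamma_\delta&Q_\delta^{1/2}\\ \Sigma_\delta^{1/2}&0\end{pmatrix}.$$
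Replacing $\Sigma_\delta$ by $I$ in $\Theta$ turns $K_\delta$ into $K(\Gamma_\delta,Q_\delta)$. The function $x\mapsto\log(1+x^2)$ is 1-Lipschitz. By the Hoffman–Wielandt inequality for singular values, the replacement therefore changes $\ell(G(\delta,\kappa),K_\delta)$ and $I(K_\delta)$ by at most $c\sqrt{t\sigma_\delta}$.

*4) Conclusion.* Choose $\kappa_\delta$ to maximize $M(\delta,\kappa;\Gamma_\delta,Q_\delta)+i(\delta,\kappa)$. Insert (12)–(17) into (11), and apply Proposition 1, noting that $\operatorname{Tr}K(\Gamma_\delta,Q_\delta)\le(B+b)t$. We obtain
$$\mathsf R\le\sum p_\delta\bar R(\Gamma_\delta,Q_\delta)+\phi(B)(P+b)t+\varepsilon t+c\sqrt{t\log(n+1)}+3\log(n+1)+c .$$

The pairs $(\Gamma_\delta,Q_\delta)$ have average power at most $tP$. Give the remaining probability $p_*$ to the pair $(0,0)$, for which $\bar R=0$. The sum is then at most $\bar{\mathsf C}$. None of the error terms depends on $(U,\xi)$. Taking $B$ large, $\varepsilon$ small and finally $t$ large completes the proof of Theorem 1. ∎

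## VI. Two examples

### A. Independently fading interference

**Corollary 1.** Suppose that $A=[A_1,\ 0]$ and $\tilde C=\tilde C_1\oplus\tilde C_2$. Then
$$\mathsf C=\max_{\operatorname{Tr}Q\le tP}\big[I(Q\oplus I_m)-I(0\oplus I_m)\big]+o(t).$$

The maximum is achieved by an encoder that ignores $S$. So knowing the interference brings no gain to first order. This is a large system counterpart of the loss caused by phase uncertainty in [8].

*Proof.* The matrix $G=G(\delta,\kappa)$ is block diagonal. Put $Q'=\Gamma\Gamma^H+Q$. Fischer's inequality gives $\bar I(K(\Gamma,Q))\le\bar I(Q'\oplus I)$. Keeping only the second block of $Y_{\delta,\kappa}$ gives $M\ge\ell(G,0\oplus I)$, with equality when $\Gamma=0$. Hence $\bar R(\Gamma,Q)\le\bar R(0,Q')$, and (4) may be restricted to $\Gamma=0$.

In that case (10) gives $\Lambda=0$, so the scheme of Section IV has $U=X$ independent of $S$. Its rate $I(Q\oplus I)-I(0\oplus I)$ is concave in $Q$, which makes time sharing unnecessary. ∎

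### B. Strong interference under common Rayleigh fading

Let $m=t$ and $r=\alpha t$ with $\alpha\ge1$ fixed, and consider
$$Y=t^{-1/2}W_0(X+\sqrt q\,S)+Z,$$
where $W_0$ is $r\times t$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Define
$$\rho(p)=\sup_{0<\kappa\le\alpha}\Big[\log(1+\kappa p)-\kappa+(\alpha-1)\Big(1+\log\frac{\kappa}{\alpha-1}\Big)\Big],\tag{18}$$
the last term being $0$ when $\alpha=1$. Let $\hat\rho$ be the least concave majorant of $\rho$.

**Corollary 2.** $\displaystyle\lim_{q\to\infty}\ \limsup_{t\to\infty}\ \big|\mathsf C/t-\hat\rho(P)\big|=0 .$

The proof is in Appendix D. For a square channel, $\rho(p)=\log p-1+1/p$ when $p\ge1$, and $\rho(p)=0$ otherwise. The majorant is linear up to the root $p_0\approx4.92$ of $\log p=2-2/p$ and equals $\rho$ beyond it. Below $p_0$, the limit is therefore attained by transmitting in bursts.

The table evaluates the closed forms for $\alpha=1$, in nats per antenna. The last row is the classical large system capacity [22].

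| | $P=1$ | $P=10$ | $P=100$ |
|---|---|---|---|
| Interference treated as noise, $q\to\infty$ | 0 | 0 | 0 |
| Capacity, $q\to\infty$ | 0.16 | 1.40 | 3.62 |
| No interference | 0.58 | 1.89 | 3.80 |

## VII. Conclusions

The capacity of the correlated Rician MIMO channel with known interference has been determined up to $o(t)$, uniformly over bounded line of sight and correlation matrices. It is attained by applying Costa's construction to the virtual channel of [10], with the two scalars chosen by the min–max problem in (3).

The result is a first-order one. We do not claim that linear assignment is exactly optimal for a fixed number of antennas. The error is not shown to be uniform in the signal and interference powers, and correlation models other than the Kronecker model are not covered.

## Appendix A. Proof of Lemma 1

*Proof of (i).* Let $\kappa_s$ solve $\dot\kappa_s=\tilde e(1-s,s\delta,\kappa_s)$ with $\kappa_0=0$. Then $\kappa_1\le\bar\kappa$, and
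$$\frac d{ds}F(1-s,s\delta,\kappa_s)=-\partial_\tau F+\delta\tilde e+e\tilde e\ge\delta\dot\kappa_s-\sup\mathcal D .$$
Integrating over $[0,1]$ gives $F(1,0,0)\le\Phi(\delta,\kappa_1)+\sup\mathcal D$.

*Proof of (ii).* Let $\Psi=\min_{\delta\in[0,a]}\max_\kappa\Phi(\delta,\kappa)$. The function $\Phi$ is concave in each variable, and $\partial_\kappa\Phi=e(0,\delta,\kappa)-\delta$.

*1) A monotone selection.* We construct a nonincreasing function $k_0:[0,a]\to[0,\bar\kappa]$ with
$$\Phi(\delta,k_0(\delta))\ge\Psi\quad\text{for all }\delta\in[0,a].\tag{19}$$
Let $\kappa^*(\delta)$ be the smallest maximizer of $\Phi(\delta,\cdot)$. It is lower semicontinuous, so we may set $k_0(\delta)=\min_{\delta'\le\delta}\kappa^*(\delta')$.

Fix $\delta$ and write $\kappa=k_0(\delta)=\kappa^*(\delta')$ with $\delta'\le\delta$. Then $\Phi(\delta',\kappa)\ge\Psi$. If $\kappa=\kappa^*(\delta)$, then (19) holds. Otherwise $\kappa<\kappa^*(\delta)$, so $\partial_\kappa\Phi(\delta,\kappa)>0$. Since $\partial_\kappa\Phi(a,\kappa)\le0$, there is $\delta''\in(\delta,a]$ with $\partial_\kappa\Phi(\delta'',\kappa)=0$. There $\kappa$ is a maximizer, so $\Phi(\delta'',\kappa)\ge\Psi$. Concavity in the first variable now gives (19).

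Extend $k_0$ by constants outside $[0,a]$, and let $k$ be its convolution with a smooth probability density supported in $[-\eta,\eta]$. Then $k$ is smooth and nonincreasing. Concavity in $\kappa$ and the bound $|\partial_\delta\Phi|\le\bar\kappa$ give
$$\Phi(\delta,k(\delta))\ge\Psi-c\eta\quad\text{on }[0,a].\tag{20}$$

*2) The path.* For $(\delta_0,\kappa_0)\in[\eta,2\eta]^2$, solve
$$\dot\delta_s=e_s,\qquad\dot\kappa_s=k(e_s),\qquad e_s=e(1-s,\delta_s,\kappa_s).$$
The point $(1-s,\delta_s,\kappa_s)$ stays in $\Omega_\eta$. The divergence of the vector field is $\partial_\delta e+k'(e)\,\partial_\kappa e\ge0$. By Liouville's formula, the injective map $(\delta_0,\kappa_0)\mapsto(\delta_s,\kappa_s)$ has Jacobian at least $1$. Hence the average over initial points of $\int_0^1\mathcal D\,ds$ is at most $\eta^{-2}\int_{\Omega_\eta}\mathcal D$. It is also at most $\sup\mathcal D$.

Along the path,
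$$\frac d{ds}F(1-s,\delta_s,\kappa_s)=-\partial_\tau F+\tilde e\,e_s+e_sk(e_s)\le\mathcal D+e_sk(e_s).$$
Write $F_0=F(0,\cdot,\cdot)$. Integrating, and using the monotonicity and Lipschitz bounds on $F$, we get
$$F(1,0,0)\ge F_0\Big(\int_0^1e_s\,ds,\int_0^1k(e_s)\,ds\Big)-\int_0^1e_sk(e_s)\,ds-\int_0^1\mathcal D\,ds-c\eta.\tag{21}$$

*3) Rearrangement.* By separate concavity, the first term of (21) is at least $\iint F_0(e_s,k(e_{s'}))\,ds\,ds'$. Since $F_0$ is supermodular and $k$ is nonincreasing,
$$F_0(e_s,k(e_{s'}))+F_0(e_{s'},k(e_s))\ge F_0(e_s,k(e_s))+F_0(e_{s'},k(e_{s'})).$$
The first two terms of (21) are thus at least $\int_0^1\Phi(e_s,k(e_s))\,ds$, which is at least $\Psi-c\eta$ by (20). Averaging over the initial point proves (ii). ∎

## Appendix B. Proof of Proposition 1

As in [10], we use two Gaussian tools. Let $w$ be a standard complex Gaussian vector and $f$ a smooth real function whose derivatives have polynomial growth. Integration by parts and the Poincaré–Nash inequality give
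$$\frac d{dv}\mathbb Ef(\sqrt v\,w)=\sum_j\mathbb E(\partial_j\bar\partial_jf)(\sqrt v\,w),\qquad \operatorname{Var}f(w)\le2\sum_j\mathbb E|\bar\partial_jf(w)|^2.\tag{22}$$

Let $\xi\sim\mathcal{CN}(0,K)$, and put
$$K_\kappa=K(I+\kappa\tilde CK)^{-1}\le K,\qquad \mathsf T=(R_\delta+H_\tau K_\kappa H_\tau^H)^{-1}.$$
Then $tF=\ell(\kappa\tilde C,K)-\mathbb E\log\det\mathsf T$. The random variables
$$x=\frac1t\operatorname{Tr}\tilde C\big(K_\kappa-K_\kappa H_\tau^H\mathsf TH_\tau K_\kappa\big)\in[0,a],\qquad y=\frac1t\operatorname{Tr}C\mathsf T$$
have means $e$ and $\tilde e$. The first formula of (22) gives $\partial_\tau F=\mathbb E[xy]$.

The gradient of $ty$ with respect to $\bar W$ is
$$-\sqrt{\tau/t}\;C^{1/2}\mathsf TC\mathsf TH_\tau K_\kappa\tilde C^{1/2}.$$
We have $\mathsf TH_\tau K_\kappa H_\tau^H\mathsf T\le\mathsf T\le I$, so the squared Hilbert–Schmidt norm of this gradient is at most $b^4t^{-1}\operatorname{Tr}K\le c$. Hence $\operatorname{Var}y\le c/t^2$, and
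$$\mathcal D=|\operatorname{Cov}(x,y)|\le c/t$$
uniformly in $(\tau,\delta,\kappa)$. Lemma 1 with $\eta\to0$, together with (6), proves the proposition. ∎

## Appendix C. Proof of Theorem 2

Let $\pi$ be the law of $\xi$, supported in $\{\|x\|^2\le Bt\}$, and write $\theta=(\tau,\delta,\kappa)$. The information density is
$$\imath(\theta)=-\log\int\exp(-\mathcal H_\theta(x))\,\pi(dx),$$
where, with $v=\tilde C^{1/2}(\xi-x)$,
$$\mathcal H_\theta(x)=\|R_\delta^{-1/2}H_\tau(\xi-x)+Z\|^2-\|Z\|^2+\kappa\|v\|^2+2\sqrt\kappa\,\Re N^Hv .$$
Thus $tF=\mathbb E\imath+\log\det R_\delta$.

Let $\xi_1,\xi_2$ be independent samples of the posterior law. Given $(W,Y_1,Y_2)$, the vectors $\xi_0=\xi,\xi_1,\xi_2$ are i.i.d. Put
$$\zeta_j=\tilde C^{1/2}\xi_j,\qquad v_j=\zeta_0-\zeta_j,\qquad u_j=R_\delta^{-1}(Y_1-H_\tau\xi_j),$$
and define
$$\vartheta(\theta)=\mathbb E\Big|\frac{\|v_1\|^2}{2t}-e\Big|,\qquad\omega(\theta)=\frac1t\,\mathbb E|\imath-\mathbb E\imath| .$$
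We bound $\mathcal D$ in terms of $\vartheta$, then $\vartheta$ in terms of $\omega$, and finally make $\omega$ small by conditioning.

*1) The defect.* Applying the first formula of (22) to $\imath$ as a function of $\sqrt{\tau/t}\,W$ gives
$$t^2\,\partial_\tau F=\mathbb E\big[(\operatorname{Tr}CR_\delta^{-1}-u_1^HCu_1)\|v_1\|^2\big]+\mathbb E\big[(u_2^HCu_1)(v_1^Hv_2)\big].$$
Each $u_j$ has the law of $u_0=R_\delta^{-1/2}Z$. The first term is therefore at most $ct^{3/2}$ in absolute value. Moreover, $\mathbb E\,u_2^HCu_1=t\tilde e$ and $\mathbb E|u_2^HCu_1|^2\le ct^2$. Hence
$$\mathcal D\le ct^{-1/2}+c\,\big(\mathbb E|t^{-1}v_1^Hv_2-e|^2\big)^{1/2}.$$

Put $z_j=\zeta_j-\langle\zeta\rangle$. The quantity $\|z_0\|^2$ is the average of $\|v_1\|^2$ over $\xi_1$, minus one half of its average over $(\xi_0,\xi_1)$. Therefore
$$\mathbb E\big|t^{-1}\|z_0\|^2-e\big|\le3\vartheta,\qquad \mathbb E\big|t^{-1}\Re z_0^Hz_1\big|\le4\vartheta,$$
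the second bound following by polarization.

Also $\langle(z_0^Hz_1)^2\rangle=\|\langle z_0z_0^T\rangle\|_2^2\ge0$, which implies $\langle|z_0^Hz_1|^2\rangle\le2\langle(\Re z_0^Hz_1)^2\rangle$. Now expand $v_1^Hv_2=(z_0-z_1)^H(z_0-z_2)$ and use $\|z_j\|^2\le ct$. This gives
$$\mathcal D\le c\,(t^{-1/2}+\sqrt\vartheta).\tag{23}$$

*2) The distance between posterior samples.* Let $\kappa\ge\eta$ and $0<h\le\eta/2$, and show only the dependence on $\kappa$. Put
$$\mathcal S=\partial_\kappa\mathcal H_\theta(\xi_1)=\|v_1\|^2+\kappa^{-1/2}\Re N^Hv_1 .$$
Exchanging $\xi_0$ and $\xi_1$ while keeping the observations fixed replaces $v_1$ by $-v_1$ and $N$ by $N+\sqrt\kappa\,v_1$. It thus replaces $\mathcal S$ by $\|v_1\|^2-\mathcal S$. These two variables have the same law, so
$$\vartheta\le\mathbb E|t^{-1}\mathcal S-e|.$$

Let $\mathbb E_1$ average over $\xi_1$ only, and let $c_\eta$ denote constants that may also depend on $\eta$. Taylor's formula for $\sqrt\kappa$ gives
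$$\log\mathbb E_1\exp(\mp h\mathcal S)\le\imath(\kappa)-\imath(\kappa\pm h)+c_\eta h^2\sqrt t\,\|N\| .$$
By Jensen's inequality and $\exp|x|\le\exp x+\exp(-x)$,
$$h\,\mathbb E_1|\mathcal S-te|\le\log2+\max_\pm\{\imath(\kappa)-\imath(\kappa\pm h)\pm hte\}+c_\eta h^2\sqrt t\,\|N\| .$$
Take expectations and use the concavity of $F$ in $\kappa$:
$$\vartheta\le\frac{\log2}{ht}+\frac{\omega(\kappa-h)+\omega(\kappa)+\omega(\kappa+h)}h+e(\kappa-h)-e(\kappa+h)+c_\eta h .$$
The integral of $e(\kappa-h)-e(\kappa+h)$ in $\kappa$ is at most $2ah$. With $\Omega=[0,1]\times[0,a+2]\times[0,b^2+3]$, we conclude that
$$\int_{\Omega_\eta}\vartheta\le c_\eta\Big(h+\frac1{ht}+\frac1h\int_\Omega\omega\Big).\tag{24}$$

*3) The partition.* On $\Omega$, and uniformly in $x$, both $\mathcal H_\theta(x)$ and its Lipschitz constant in $(\sqrt\tau,\delta,\sqrt\kappa)$ are at most
$$c\,(t+\|Z\|^2+\|N\|^2+\|W\|^2).$$
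The same bounds hold for $\imath$. Since $\mathbb E\|W\|^2\le ct$, the functions
$$f_x(\theta)=t^{-1}\mathbb E[\imath(\theta)\mid\xi=x]$$
are bounded and equicontinuous on $\Omega$, uniformly in $x$, $\pi$ and $t$.

Fix $\epsilon>0$. Round the values of $f_x$ on a sufficiently fine finite grid of $\Omega$, and call the result $L(x)$. It takes at most $n_\epsilon$ values, where $n_\epsilon$ depends only on $(b,B,\epsilon)$. We can arrange that $\sup_\Omega|f_x-f_{x'}|\le\epsilon$ whenever $L(x)=L(x')$.

Given $\xi$, the squared norm of the gradient of $\imath$ in $(W,Z,N)$ is at most $c(t+\|Z\|^2+\|W\|^2)$. By (22),
$$\operatorname{Var}(\imath\mid\xi)\le ct.$$

Use the subscript $l$ for the objects built from the conditional law $\pi(\cdot|L=l)$, and let $p(l)=\mathbb P(L=l)$. Bayes' formula gives
$$\imath_L-\imath=\log p(L)-\log\mathbb P(L\mid W,Y_1,Y_2),$$
so $\mathbb E|\imath_L-\imath|\le2\log n_\epsilon$. Thus $\imath_L$ is within $\epsilon t+c\sqrt t+2\log n_\epsilon$, in $L^1$, of a function of $L$ alone. It follows that, on $\Omega$,
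$$\sum_lp(l)\,\omega_l\le2\epsilon+ct^{-1/2}+4t^{-1}\log n_\epsilon.\tag{25}$$

*4) Conclusion.* Apply (23) and (24) to each conditional law, with $h=\sqrt\epsilon\le\eta/2$. By (25) and the Cauchy–Schwarz inequality,
$$\sum_lp(l)\int_{\Omega_\eta}\mathcal D_l\le c_\eta\,\epsilon^{1/4}+o(1)$$
as $t\to\infty$, uniformly in $\pi$ and in the channel. Since $L$ is a function of $\xi$, we have $I(\xi;Y|H)\ge I(\xi;Y|H,L)$. Lemma 1(ii) then gives
$$\frac1tI(\xi;Y|H)\ge\sum_lp(l)\min_{0\le\delta\le a}\max_\kappa\Phi_l(\delta,\kappa)-c\eta-c_\eta\epsilon^{1/4}-o(1).$$

Let $\mathcal G$ be a finite $\eta$-net of $[0,a]$, and let $\delta_l$ be the smallest minimizer of $\max_\kappa\Phi_l$ over $\mathcal G$. Since $|\partial_\delta\Phi_l|\le\bar\kappa$, this restriction costs at most $c\eta$. Choose $\eta$ small, then $\epsilon$ small, then $t$ large. In view of (6), this proves (7) with $n=\max(n_\epsilon,|\mathcal G|)$. Both $L$ and $\delta_l$ are determined by finitely many measurable functionals of $(x,\pi)$, which gives the measurability claim. ∎

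## Appendix D. Proof of Corollary 2

For fixed $q$, Theorem 1 allows us to work with $\bar{\mathsf C}$. Here $\bar\kappa=\alpha$ and $i(\delta,\kappa)=t[\alpha\log(1+\delta)-\delta\kappa]$. Moreover,
$$\ell(G,K)=\log\det(I+\kappa K_0),\qquad \ell(G,Q\oplus0)=\log\det(I+\kappa Q),$$
where $K_0=(\Gamma+\sqrt qI)(\Gamma+\sqrt qI)^H+Q$. Let
$$f(x)=\inf_{\delta\ge0}\max_\kappa\big[\log(1+\kappa x)+\alpha\log(1+\delta)-\delta\kappa\big].$$
By Proposition 1, $f(x)$ is the large system Rayleigh capacity per antenna at power $x$. Its high SNR expansion [22] is
$$f(x)-\log x\ \to\ c_\alpha=\alpha\log\alpha-(\alpha-1)\log(\alpha-1)-1 .$$
When $\delta=\alpha/\kappa-1$, we have $i/t=\alpha\log(\alpha/\kappa)-\alpha+\kappa$. The bracket in (18) then equals
$$c_\alpha-\log\frac{\kappa}{1+\kappa p}-\frac it.\tag{26}$$

*Upper bound.* Let $(\Gamma,Q)$ have power $tp$. Then $\operatorname{Tr}K_0\le t(\sqrt q+\sqrt p)^2$. By concavity of the logarithm,
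$$\bar I(K)/t\le f\big((\sqrt q+\sqrt p)^2\big)\le f(q)+2\sqrt{p/q}.$$
For $y\ge0$ and $0<\kappa\le\alpha$, treating the cases $y\le\sqrt q/2$ and $y>\sqrt q/2$ separately gives
$$\log(1+\kappa y^2)\ge\log(1+\kappa q)-2\,\frac{|y-\sqrt q|}{\sqrt q}\,\big(2+\log(1+\alpha q)\big).$$
The singular values $y_j$ of $\Gamma+\sqrt qI$ satisfy $\sum_j|y_j-\sqrt q|\le t\sqrt p$. Hence
$$\frac Mt\ge\log q+\log\frac\kappa{1+\kappa p}-2\sqrt{p/q}\,\big(2+\log(1+\alpha q)\big).$$

For each $\delta$ in (3), take $\kappa=\alpha/(1+\delta)$. By (26),
$$\bar R/t\le\rho(p)+\epsilon_q(1+\sqrt p),$$
where $\epsilon_q\to0$ as $q\to\infty$, independently of $t$ and $p$. Therefore $\bar{\mathsf C}/t\le\hat\rho(P)+\epsilon_q(1+\sqrt P)$.

*Lower bound.* If $\alpha=1$ and $p\le1$, then $\rho(p)=0$, which is attained by $(\Gamma,Q)=(0,0)$. Otherwise the supremum in (18) is attained at a stationary point $\kappa_*\in(0,\alpha)$. Take $\Gamma=0$, $Q=pI$ and $\delta=\alpha/\kappa_*-1$. Then $\bar I(K)=tf(q+p)$ and
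$$\frac Mt=\log q+\log\Big(\frac1q+\frac\kappa{1+\kappa p}\Big).$$

As $q\to\infty$, the quantity $\max_\kappa(M+i)/t-\log q$ decreases to
$$\max_\kappa\Big[\log\frac\kappa{1+\kappa p}+\frac it\Big].$$
The bracket is concave in $\kappa$. Its derivative vanishes at $\kappa_*$, because stationarity in (18) reads $1/\kappa_*-p/(1+\kappa_*p)=\delta$. By (26), $\liminf_{q\to\infty}\bar R(0,pI)/t\ge\rho(p)$, and $\bar R(0,pI)/t$ does not depend on $t$. Time sharing over finitely many values of $p$ completes the proof. ∎
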